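\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\z}{\zeta}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\spn}{\operatorname{span}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\bl}{\blacksquare}
\newcommand{\Pf}{{\bf Proof. }}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\newtheorem{cor}[thm]{\hspace{\parindent}Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Peller--Treil theorem]
{\bf Very badly approximable matrix functions:\\
a short proof of the Peller--Treil theorem}
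\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Peller and Treil that describes
the admissible very badly approximable matrix functions $\Phi$ in terms
of the Schmidt vectors of the matrices $\Phi(\z)$ and the kernel of the
Toeplitz operator $T_\Phi$. The required functions in $\Ker T_\Phi$ are
obtained one at a time, as weak limits of minimizing sequences for a
quadratic form.

The only function theory we quote is Nehari's theorem for matrix
functions and the boundary uniqueness theorem for $H^p$. No factorization
of matrix functions is used. The constancy of the singular values of
$\Phi(\z)$, on which both original proofs rely, comes out of the argument.
\end{abstract}

\maketitle

\section{\bf Introduction}

A bounded function $\varphi$ on the unit circle $\T$ is {\em badly
approximable} if no function in $H^\infty$ is closer to it in the uniform
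norm than zero is. A classical theorem identifies the nonzero continuous
functions with this property: they have constant modulus and negative
winding number (see \cite{AAK}, \cite{Po}). The operator proof of
necessity is very short. Nehari's theorem and compactness supply a
function $f\ne\0$ in $H^2$ with
$\|H_\varphi f\|_2=\|\varphi\|_\infty\|f\|_2$, where $H_\varphi$ is the
Hankel operator. This equality puts $f$ in the kernel of the Toeplitz
operator $T_\varphi$. It also gives $|\varphi|=\|\varphi\|_\infty$
wherever $f\ne0$, that is, almost everywhere. In this paper we show that
the matrix case can be treated by the same means.

\medskip

{\bf 1.1. Very badly approximable matrix functions.}
Let $\mm_{m,n}$ be the space of $m\times n$ matrices with the operator
norm. We write $s_0(A)\ge s_1(A)\ge\cdots$ for the singular values of
$A\in\mm_{m,n}$, with $s_j(A)=0$ for $j\ge\min\{m,n\}$. For
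$\Phi\in L^\infty(\mm_{m,n})$ put
$$
s_j^\infty(\Phi)\df\esssup_{\z\in\T}s_j(\Phi(\z)).
$$
A {\em superoptimal approximation} of $\Phi$ is a function
$F\in H^\infty(\mm_{m,n})$ for which the sequence
$\{s_j^\infty(\Phi-F)\}_{j\ge0}$ is least in the lexicographic order. The
terms $t_0\ge t_1\ge\cdots$ of this least sequence are the {\em
superoptimal singular values} of $\Phi$. If one can take $F=\0$, then
$\Phi$ is {\em very badly approximable}; in this case
$t_j=s_j^\infty(\Phi)$.

The Toeplitz and Hankel operators act on $H^2(\C^n)$ by
$T_\Phi f=\pp_+\Phi f$ and $H_\Phi f=\pp_-\Phi f$. Here $\pp_+$ and
$\pp_-$ project $L^2(\C^m)$ orthogonally onto $H^2(\C^m)$ and onto its
orthogonal complement $H^2_-(\C^m)$. The essential norm
$\|H_\Phi\|_{\rm e}$ is the distance from $H_\Phi$ to the compact
operators. One calls $\Phi$ {\em admissible} if every nonzero $t_j$
exceeds $\|H_\Phi\|_{\rm e}$. This is so for all continuous $\Phi$.

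\medskip

{\bf 1.2. Some known results.}
A {\em Schmidt vector} of a matrix $A$ for the singular value $s$ is an
eigenvector of $A^*A$ with eigenvalue $s^2$. For $\s>0$, let
$\fS_\Phi^{(\s)}(\z)$ be the span of the Schmidt vectors of $\Phi(\z)$
for singular values $s\ge\s$. Peller and Treil \cite{PT2} introduced the
following condition, whose label we keep:

\medskip

\begin{enumerate}
\item[(C4)] {\em for every $\s>0$ there are finitely many functions in
$\Ker T_\Phi$ whose values at $\z$ span $\fS_\Phi^{(\s)}(\z)$ for almost
all $\z\in\T$.}
\end{enumerate}

\medskip

\noindent
Their main theorem says that every admissible very badly approximable
function satisfies (C4), and that any bounded function satisfying (C4)
has $\0$ as its unique superoptimal approximation. Operator functions
were considered later in \cite{PT3}.

There are two proofs in \cite{PT2}. The one in \S 4 of that paper uses
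the canonical factorizations of \cite{AP}, left invertibility in
$H^\infty$, and Wiener--Hopf factorization. The one in \S 5, which is the
simplest earlier proof known to us, uses the method of weights of Treil
\cite{T}. In both of them the proof of necessity begins by quoting the
following theorem: a superoptimal approximation $F$ of an admissible
function $\Phi$ satisfies
\begin{equation}
\label{sv}
s_j(\Phi(\z)-F(\z))=t_j\quad\text{a.e. on }\T,\qquad j\ge0.
\end{equation}
This is itself a substantial result. Together with the uniqueness of $F$,
it was proved by Peller and Young \cite{PY} for $\Phi\in H^\infty+C$
(see \cite{T} for an approach to that case by weights). For admissible
functions it was proved in \cite{PT1} by a recursive diagonalization, in
which the essential norm has to be controlled at each stage. An account
of this theory is given in \cite{P}, Ch.~14.

\medskip

{\bf 1.3. What is done in the paper.}
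We prove the Peller--Treil theorem in full (Theorem \ref{main}) without
using \eqref{sv} or any other result on superoptimal approximation.

The main step is Theorem \ref{chain}. Given $k$ suitable functions in
$\Ker T_\Phi$, we take a minimizing sequence for a quadratic form, chosen
orthogonal to those functions in $\Ker T_\Phi$ that give no new
direction. Its weak limit is the next function. As in the scalar case,
the existence of this one function forces $s_k(\Phi(\z))$ to be constant.
Thus \eqref{sv} and (C4) are proved by a single induction. This argument
also replaces the constructions that follow \eqref{sv} in \S 5 of
\cite{PT2}: the spaces of all extremal vectors, the comparison of their
pointwise spans with $\fS_\Phi^{(\s)}$, and the weighted orthogonal
decomposition needed to lower a weight off those spans.

Several ingredients are borrowed. The idea of testing superoptimality by
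lowering a weight and solving a weighted Nehari problem is due to Treil
\cite{T}. It is used in \S 5 of \cite{PT2}, where the essential norm also
serves, as it does here, to make an extremum attained. Our proof of
sufficiency is a condensed form of the proof in that section. Pointwise
orthonormalization of analytic vector functions appears in the algorithm
of Chiotis, Lykova and Young \cite{CLY}, whose justification relies on
\cite{PY}.

In \S \ref{s2} we state the two classical theorems we use and prove two
lemmas. The induction is carried out in \S \ref{s3}. In \S \ref{s4} we
obtain the Peller--Treil theorem, and then \eqref{sv} and uniqueness as a
corollary.

\medskip

{\bf 1.4. Notation.}
We write $\|\cdot\|$ for the norm of a vector or an operator, and
$\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the norms in $L^2$ and
$L^\infty$. The identity matrix is $I$, and $z(\z)=\z$. Pointwise
relations between functions are meant almost everywhere on $\T$, and the
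variable $\z$ is often omitted.

\section{\bf Preliminaries}
\label{s2}

The first result is Nehari's theorem for matrix functions (see \cite{Pa}
or \cite{P}, Ch.~2, \S 2).

\medskip

{\bf Theorem A.} {\it For every $\Phi\in L^\infty(\mm_{m,n})$ there is
$F\in H^\infty(\mm_{m,n})$ such that $\|\Phi-F\|_\infty=\|H_\Phi\|$.}

\medskip

The second is the boundary uniqueness theorem (see \cite{D},
Theorem 2.2).

\medskip

{\bf Theorem B.} {\it If a function in $H^p$, $p>0$, vanishes on a subset
of $\T$ of positive measure, then it vanishes identically.}

\medskip

A minor of order $k$ of a matrix with entries in $H^2$ belongs to
$H^{2/k}$. Hence, by Theorem B, for any $f_0,\dots,f_l\in H^2(\C^n)$,
\begin{equation}
\label{rank}
\dim\spn\{f_0(\z),\dots,f_l(\z)\}\quad\text{is constant a.e. on }\T.
\end{equation}

The next lemma is the weighted Nehari theorem of \cite{T}. To keep the
paper self-contained, we derive it from Theorem A.

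\begin{lem}
\label{weight}
Let $\Phi\in L^\infty(\mm_{m,n})$ and $W\in L^\infty(\mm_{n,n})$,
$W\ge0$. Suppose that $\|H_\Phi f\|_2^2\le(Wf,f)_{L^2}$ for all
$f\in H^2(\C^n)$. Then there is $F\in H^\infty(\mm_{m,n})$ such that
$(\Phi-F)^*(\Phi-F)\le W$.
\end{lem}

\Pf After scaling we may assume that $W\le I$. Put $V=(I-W)^{1/2}$. For
each integer $\nu\ge1$, the Hankel operator with symbol
$\left(\begin{smallmatrix}\Phi\\ \bar z^\nu V\end{smallmatrix}\right)$
is a contraction, because $\|H_\Phi f\|_2^2+\|Vf\|_2^2\le\|f\|_2^2$. We
apply Theorem A and multiply the lower block by $z^\nu$. This gives
matrix functions $F_\nu$, $G_\nu$ of class $H^\infty$ with
$$
\left\|\begin{pmatrix}\Phi-F_\nu\\ V-z^\nu G_\nu\end{pmatrix}
\right\|_\infty\le1.
$$
Both sequences are bounded. Each Fourier coefficient of $z^\nu G_\nu$ is
eventually zero, so $z^\nu G_\nu\to\0$ in the weak-$*$ topology. A
subsequence of $\{F_\nu\}$ has a weak-$*$ limit
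$F\in H^\infty(\mm_{m,n})$. Therefore
$\left\|\left(\begin{smallmatrix}\Phi-F\\ V\end{smallmatrix}\right)
\right\|_\infty\le1$, that is, $(\Phi-F)^*(\Phi-F)\le I-V^2=W$. $\bl$

\medskip

From linear algebra we need the inequalities $s_j(A)\le s_j(B)$ when
$A^*A\le B^*B$, and $s_j(AQ)\le s_j(A)$ when $\|Q\|\le1$. We also need
the following standard fact.

\begin{lem}
\label{svd}
Let $A\in\mm_{m,n}$, and let $e_0,\dots,e_{k-1}$ be orthonormal vectors
with $\|Ae_j\|\ge s_j(A)$ for $j<k$. Let $Q$ be the orthogonal projection
onto their span, and let $P=I-Q$. Then $A^*Ae_j=s_j(A)^2e_j$ for $j<k$,
and
$$
\|Ax\|^2=\|AQx\|^2+\|APx\|^2,\qquad \|APx\|\le s_k(A)\|Px\|,
\qquad x\in\C^n.
$$
\end{lem}

\Pf On the unit sphere, $(A^*Ax,x)$ attains its maximum $s_0(A)^2$ at
$e_0$. Hence $A^*Ae_0=s_0(A)^2e_0$, and $A^*A$ acts on the orthogonal
complement of $e_0$ with eigenvalues $s_1(A)^2,s_2(A)^2,\dots$. Repeat
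this for $e_1,\dots,e_{k-1}$. We find that $A^*A$ commutes with $P$ and
that its eigenvalues on the range of $P$ are at most $s_k(A)^2$. $\bl$

\section{\bf Schmidt Vectors and the Toeplitz Kernel}
\label{s3}

In this section we construct the functions required in (C4).

\begin{thm}
\label{chain}
Let $\Phi\in L^\infty(\mm_{m,n})$ be very badly approximable, and let $r$
be an index with $t_r>\|H_\Phi\|_{\rm e}$. Then there are
$f_0,\dots,f_r\in\Ker T_\Phi$ with the following property. For almost all
$\z\in\T$, the vectors $f_0(\z),\dots,f_r(\z)$ are linearly independent,
and their Gram--Schmidt orthonormalization $e_0(\z),\dots,e_r(\z)$
satisfies
$$
\|\Phi(\z)e_j(\z)\|=t_j,\qquad 0\le j\le r.
$$
\end{thm}

\Pf Let $0\le k\le r$, and suppose that $f_0,\dots,f_{k-1}$ have been
found. Let $Q(\z)$ be the orthogonal projection onto the span of
$e_0(\z),\dots,e_{k-1}(\z)$, and let $P=I-Q$. These functions are
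measurable, and $Q=\0$ if $k=0$. Since $s_j(\Phi(\z))\le t_j$ for all
$j$, Lemma \ref{svd} gives $\Phi^*\Phi e_j=t_j^2e_j$ for $j<k$, and
\begin{equation}
\label{split}
\|\Phi x\|^2=\|\Phi Qx\|^2+\|\Phi Px\|^2,\qquad
\|\Phi Px\|\le t_k\|Px\|,\qquad x\in\C^n.
\end{equation}
Consider on $H^2(\C^n)$ the bounded quadratic form
\begin{equation}
\label{q1}
q(f)\df\|T_\Phi f\|_2^2+\big(t_k^2\|Pf\|_2^2-\|\Phi Pf\|_2^2\big).
\end{equation}
Both summands are nonnegative. By \eqref{split} and the identity
$\|\Phi f\|_2^2=\|T_\Phi f\|_2^2+\|H_\Phi f\|_2^2$, we also have
\begin{equation}
\label{q2}
q(f)=\|\Phi Qf\|_2^2+t_k^2\|Pf\|_2^2-\|H_\Phi f\|_2^2
\ \ge\ t_k^2\|f\|_2^2-\|H_\Phi f\|_2^2,
\end{equation}
where the inequality holds because $t_j\ge t_k$ for $j<k$.

\medskip

{\bf Step 1.} {\em For every $\e\in(0,t_k^2)$ there is $g\in H^2(\C^n)$
with $q(g)<\e\|Pg\|_2^2$.}

If not, then by the equality in \eqref{q2} the hypothesis of Lemma
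\ref{weight} holds with
$$
W=Q\Phi^*\Phi Q+(t_k^2-\e)P.
$$
In nonincreasing order, the eigenvalues of $W(\z)$ are
$t_0^2,\dots,t_{k-1}^2$, followed by $n-k$ copies of $t_k^2-\e$. So the
lemma gives $F\in H^\infty(\mm_{m,n})$ with
$$
s_j^\infty(\Phi-F)\le t_j\quad\text{for }j<k,\qquad
s_k^\infty(\Phi-F)<t_k.
$$
This contradicts the lexicographic minimality of $\{t_j\}$.

\medskip

{\bf Step 2.} {\em There is $f\in H^2(\C^n)$ with $q(f)=0$ and
$Pf\ne\0$.}

Consider the closed subspace $\N=\{h\in\Ker T_\Phi:\ Ph=\0\}$ of
$H^2(\C^n)$. By \eqref{q1}, neither side of the inequality in Step 1
changes when an element of $\N$ is added to $g$. So we may take
$g\perp\N$. The inequality is strict, so $g\ne\0$ and we may normalize
it. Letting $\e\to0$ and passing to a subsequence, we get unit vectors
$g_\nu\perp\N$ with $q(g_\nu)\to0$ that converge weakly to some
$f\perp\N$. A bounded nonnegative quadratic form is weakly lower
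semicontinuous, and so $q(f)=0$. In particular, $T_\Phi f=\0$.

If $f$ were zero, we would have $\|Kg_\nu\|_2\to0$ for every compact
operator $K$, and \eqref{q2} would give
$$
t_k\le\limsup_{\nu\to\infty}\|H_\Phi g_\nu\|_2
\le\|H_\Phi\|_{\rm e}<t_k.
$$
Thus $f\ne\0$. Since $f\perp\N$, it follows that $f\notin\N$, and hence
$Pf\ne\0$.

\medskip

{\bf Step 3.} {\em We can take $f_k=f$.}

We know that $f\in\Ker T_\Phi$. Since $Pf\ne\0$, the vectors
$f_0(\z),\dots,f_{k-1}(\z),f(\z)$ are linearly independent on a set of
positive measure. By \eqref{rank} they are independent almost everywhere,
and $e_k(\z)=P(\z)f(\z)/\|P(\z)f(\z)\|$. Finally, the function
$t_k^2\|Pf\|^2-\|\Phi Pf\|^2$ on $\T$ is nonnegative by \eqref{split},
and its integral is zero because $q(f)=0$. Hence $\|\Phi e_k\|=t_k$
almost everywhere. $\bl$

\medskip

{\bf Remark.} The relations $q\ge0$ and $q(f_k)=0$ amount to the formula
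$$
t_k^2=\max\left\{
\frac{\|H_\Phi f\|_2^2-\sum_{j<k}t_j^2\|e_j^*f\|_2^2}{\|Pf\|_2^2}:\
f\in H^2(\C^n),\ Pf\ne\0\right\},
$$
with the maximum attained at $f_k$. For $k=0$ it says that $f_0$ is a
maximizing vector of $H_\Phi$, as in the scalar proof.

\section{\bf Very Badly Approximable Matrix Functions}
\label{s4}

We can now prove the main result of \cite{PT2} (Theorem 4.1 there).

\begin{thm}
\label{main}
Let $\Phi\in L^\infty(\mm_{m,n})$.
\begin{enumerate}
\item[\rm(i)] If $\Phi$ is admissible and very badly approximable, then
{\rm(C4)} holds.
\item[\rm(ii)] If {\rm(C4)} holds, then $\Phi$ is very badly
approximable and has no superoptimal approximation other than $\0$.
\end{enumerate}
\end{thm}

{\bf Remark.} In (ii) we assume neither that $\Phi$ is admissible nor
that a superoptimal approximation exists.

\medskip

{\bf Proof of Theorem \ref{main}.} (i) We may assume that $\Phi\ne\0$.
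Apply Theorem \ref{chain} with the largest $r$ for which $t_r>0$. By
Lemma \ref{svd}, $\Phi^*\Phi e_j=t_j^2e_j$ for $j\le r$, and $\Phi$
vanishes on the orthogonal complement of these vectors, since
$t_{r+1}=0$. Therefore, for every $\s>0$ and almost all $\z$,
$$
\fS_\Phi^{(\s)}(\z)=\spn\{e_j(\z):\ t_j\ge\s\}
=\spn\{f_j(\z):\ t_j\ge\s\}.
$$

(ii) By (C4) and \eqref{rank}, the dimension of $\fS_\Phi^{(\s)}(\z)$ is
constant almost everywhere for each $\s>0$. So every set
$\{\z:\ s_j(\Phi(\z))\ge\s\}$ has zero or full measure, and hence
$s_j(\Phi(\z))$ is almost everywhere equal to a constant $c_j$. For
almost every $\z$, choose an orthonormal basis
$e_0(\z),\dots,e_{n-1}(\z)$ of $\C^n$ with $\Phi^*\Phi e_j=c_j^2e_j$. It
will be used only pointwise and need not be measurable.

Let $F\in H^\infty(\mm_{m,n})$ and $\Psi=\Phi-F$, and suppose that
\begin{equation}
\label{lex}
\{s_j^\infty(\Psi)\}_{j\ge0}\le\{c_j\}_{j\ge0}\quad
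\text{in the lexicographic order.}
\end{equation}
Both assertions of (ii) will follow if we show that $F=\0$. We prove by
induction on $k$ that $Fe_k=0$ almost everywhere, $0\le k<n$.

Suppose that $Fe_j=0$ for $j<k$. Let $Q$ be the orthogonal projection
onto the span of these $e_j$, and let $P=I-Q$. Then $\Psi Q=\Phi Q$, and
so $s_j(\Psi(\z))\ge c_j$ for $j<k$. Now \eqref{lex} forces
$s_j^\infty(\Psi)=c_j$ for $j<k$ and $s_k^\infty(\Psi)\le c_k$. Since
$\|\Psi e_j\|=c_j$ for $j<k$, Lemma \ref{svd} applies to $\Psi(\z)$ and
gives
\begin{equation}
\label{dom}
\|\Psi x\|^2\le\|\Phi Qx\|^2+c_k^2\|Px\|^2,\qquad x\in\C^n.
\end{equation}
If $c_k=0$, this yields $\Psi e_k=0=\Phi e_k$, as required.

If $c_k>0$, the right-hand side of \eqref{dom} equals $\|\Phi x\|^2$ for
$x\in\fS_\Phi^{(c_k)}$. Let $f\in\Ker T_\Phi$ be one of the functions
that (C4) provides for $\s=c_k$. Then $\Phi f\in H^2_-(\C^m)$ is
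orthogonal to $Ff\in H^2(\C^m)$, and so
$$
\|\Phi f\|_2^2+\|Ff\|_2^2=\|\Psi f\|_2^2\le\|\Phi f\|_2^2.
$$
Thus $Ff=\0$ for each of these functions. Hence, for almost all $\z$,
the matrix $F(\z)$ vanishes on $\fS_\Phi^{(c_k)}(\z)$, which contains
$e_k(\z)$. $\bl$

\medskip

We conclude by recovering the result of \cite{PY} and \cite{PT1} from
which the earlier proofs start.

\begin{cor}
Let $F$ be a superoptimal approximation of an admissible function $\Phi$.
Then \eqref{sv} holds, and $\Phi$ has no other superoptimal
approximation.
\end{cor}

\Pf The function $\Phi-F$ is very badly approximable. It has the same
Hankel operator and the same superoptimal singular values as $\Phi$, so
it is admissible. Theorem \ref{chain} and Lemma \ref{svd} give \eqref{sv}
when $t_j>0$, and the case $t_j=0$ is trivial. By the two parts of
Theorem \ref{main}, the only superoptimal approximation of $\Phi-F$ is
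$\0$. $\bl$

\begin{thebibliography}{AAK}

\bibitem[AAK]{AAK} V.M. Adamyan, D.Z. Arov, and M.G. Krein,
{\em Infinite Hankel matrices and generalized problems of
Carath\'eodory--Fej\'er and F. Riesz}, Funktsional. Anal. i Prilozhen.
{\bf 2}:1 (1968), 1--19.

\bibitem[AP]{AP} R.B. Alexeev and V.V. Peller,
{\em Badly approximable matrix functions and canonical factorizations},
Indiana Univ. Math. J. {\bf 49} (2000); arXiv:math/0101225.

\bibitem[CLY]{CLY} D. Chiotis, Z.A. Lykova, and N.J. Young,
{\em Exterior products of operators and superoptimal analytic
approximation}, Trans. London Math. Soc. {\bf 8} (2021);
arXiv:2004.06415.

\bibitem[D]{D} P.L. Duren, {\em Theory of $H^p$ spaces}, Academic Press,
New York, 1970.

\bibitem[Pa]{Pa} L.B. Page, {\em Bounded and compact vectorial Hankel
operators}, Trans. Amer. Math. Soc. {\bf 150} (1970), 529--539.

\bibitem[P]{P} V.V. Peller, {\em Hankel operators and their
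applications}, Springer, New York, 2003.

\bibitem[PT1]{PT1} V.V. Peller and S.R. Treil,
{\em Approximation by analytic matrix functions. The four block problem},
J. Funct. Anal. {\bf 148} (1997), 191--228.

\bibitem[PT2]{PT2} V.V. Peller and S.R. Treil,
{\em Very badly approximable matrix functions}, Selecta Math. (N.S.)
{\bf 11} (2005); arXiv:math/0303186. Section and theorem numbers refer to
the arXiv version.

\bibitem[PT3]{PT3} V.V. Peller and S.R. Treil,
{\em Approximation by analytic operator functions. Factorizations and
very badly approximable functions}, arXiv:math/0407458.

\bibitem[PY]{PY} V.V. Peller and N.J. Young,
{\em Superoptimal analytic approximations of matrix functions},
J. Funct. Anal. {\bf 120} (1994), 300--343.

\bibitem[Po]{Po} S.J. Poreda, {\em A characterization of badly
approximable functions}, Trans. Amer. Math. Soc. {\bf 169} (1972),
249--256.

\bibitem[T]{T} S.R. Treil, {\em On superoptimal approximation by analytic
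and meromorphic matrix-valued functions}, J. Funct. Anal. {\bf 131}
(1995), 386--414.

\end{thebibliography}

\end{document}
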